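\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ball}{B}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{A Short Analysis of Complete Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete linkage builds a hierarchy of clusterings by repeatedly merging the two clusters whose union has the smallest diameter.
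Ackermann, Bl\"omer, Kuntze and Sohler proved that, for points in $\R^d$ under any norm, the largest diameter in its $k$-clustering is within a factor $O(\log k)$ of the optimum, with a constant that is doubly exponential in $d$.
Gro{\ss}wendt and R\"oglin later removed the factor $\log k$.
We give a short, self-contained proof of the stronger statement.
It consists of one counting inequality, used once below the optimal cost and once above it, and an induction on $k$.
The resulting factor is $5^{4(12d+1)^d}$, for every $k$, every norm and every way of breaking ties.
The proof also applies to metrics of bounded doubling dimension.

\vspace{1ex}\noindent\emph{Keywords:} complete linkage, hierarchical clustering, approximation ratio, doubling dimension
\end{abstract}

\section{Introduction}
A natural way to judge a partition of a point set into $k$ clusters is by the diameter of its widest cluster.
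Minimizing this quantity is known as the \emph{diameter $k$-clustering problem}.
The classical greedy heuristic for it is \emph{complete linkage}.
Starting from singletons, it keeps merging two clusters, always choosing a pair whose union has the least diameter.
A single run thus produces a $k$-clustering for every $k$, and each of them can be compared with the best partition into the same number of parts.

An early merge can join points that an optimal solution keeps apart, and it is never undone.
Nevertheless, in a normed space of fixed dimension the damage is limited to a constant factor.
The purpose of this paper is to prove this fact briefly and from first principles.

\subsection{Related Work}
In general metric spaces the approximation factor of complete linkage grows with $k$.
Dasgupta and Long~\cite{DL} gave a lower bound of $\Omega(\log k)$.
Arutyunova, Gro{\ss}wendt, R\"oglin, Schmidt and Wargalla~\cite{AGRSW} raised it to $\Omega(k)$ and proved an upper bound of $O(k^{1.59})$, which Dasgupta and Laber~\cite{DLa} lowered to $O(k^{1.30})$.

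For $\R^d$ with an arbitrary norm, the main theorem of Ackermann, Bl\"omer, Kuntze and Sohler~\cite[Theorem~21]{ABKS} gives a factor of $O(\log k)$ with a constant doubly exponential in $d$.
Their proof follows the cost through three ranges of merge steps, and cuts each range into phases.
A geometric argument leads down to $2^{\sigma+1}k$ clusters, where $\sigma=(42d)^d$.
A second argument leads to $2k$ clusters and loses a factor $2^{3\sigma}$.
A third one, carried out on a suitably connected part of the input, leads to $k$ clusters and loses a factor $O(\log k)$.

Gro{\ss}wendt and R\"oglin~\cite{GR} improved the factor to $O(1)$ for fixed $d$.
They build on the bound of~\cite{ABKS} for the $2k$-clustering, and hence on the first two arguments.
They replace the third by a structural analysis of a graph that records how computed and optimal clusters intersect.
The dependence on $d$ remains doubly exponential.

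\subsection{Our contribution}
We prove the approximation factor $5^{4(12d+1)^d}$ without using any earlier result on complete linkage.
It is independent of $k$, and for every $d$ it is smaller than the factor $2^{3\sigma}$ that occurs in the bound of~\cite{ABKS}.
So it implies the main theorem of~\cite{ABKS} in full, as well as the constant-factor guarantee of~\cite{GR}.
Our contribution is the proof, which owes its brevity to two changes.

First, we count the clusters that are left at a given cost, instead of bounding the cost at a given number of clusters.
The whole run below the optimal cost is then governed by one inequality, which is solved by taking a supremum.
No phases have to be summed.

Second, above the optimal cost we show that either some cluster contains an entire optimal cluster, so that induction on $k$ applies, or raising the cost by a factor of $5$ removes a quarter of \emph{all} clusters.
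This single step replaces both the second and the third argument of~\cite{ABKS}, and also the graph analysis of~\cite{GR}.
The $2k$-clustering plays no role.
The logarithm in~\cite{ABKS} comes from repeatedly halving the \emph{excess} of the number of clusters over $k$, and here it does not arise.

Several ingredients are adapted from~\cite{ABKS}.
These are the counting of clusters that remain unmerged, the use of a volume bound, the description of a cluster by a discretized shape (their Lemma~23), the passage to a subinstance in which every cluster has a neighbor (their Lemma~16), and the bound on the cost of merging two clusters with a common neighbor (their Lemma~17).
Everything we need is proved below.

\section{Preliminaries and problem definitions}
Fix an integer $d\geq1$ and a norm $\|\cdot\|$ on $\R^d$, and write $\ball_r(y)$ for the closed ball of radius $r$ around $y$.
The diameter of a finite set $A$ is $\diam(A)=\max_{x,y\in A}\|x-y\|$, with $\diam(\varnothing)=0$.
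A \emph{$k$-clustering} of a finite set $X$ is a partition $\C$ of $X$ into $k$ non-empty \emph{clusters}.
Its cost is $\cost(\C)=\max_{A\in\C}\diam(A)$.

\begin{problem}[diameter $k$-clustering]
For a finite set $X\subset\R^d$ and $1\leq k\leq|X|$, find a $k$-clustering of $X$ of least cost.
This least cost is denoted by $\opt_k$.
\end{problem}

A set is \emph{$\delta$-separated} if any two of its points are at distance more than $\delta$.
The only geometric fact we use is the standard packing bound.

\begin{lemma}\label{lem:volume}
For $r,\delta>0$, a $\delta$-separated subset of a ball of radius $r$ has at most $(1+2r/\delta)^d$ points.
\end{lemma}
\begin{proof}
The balls of radius $\delta/2$ around these points are disjoint and lie in one ball of radius $r+\delta/2$.
The volume of a ball is proportional to the $d$-th power of its radius.
\end{proof}

\section{Analysis}
On input $X$, complete linkage starts with the partition $\C_{|X|}$ into singletons.
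For $i=|X|-1,\ldots,1$ it picks distinct $A,B\in\C_{i+1}$ for which $\diam(A\cup B)$ is smallest, breaking ties arbitrarily, and obtains $\C_i$ by replacing them with $A\cup B$.
We set
\[\rho:=(12d+1)^d.\]

\begin{theorem}\label{thm:main}
For every finite set $X\subset\R^d$ and every $k$ with $1\leq k\leq|X|$, the $k$-clustering computed by complete linkage satisfies
\[\cost(\C_k)\leq5^{4\rho}\cdot\opt_k.\]
\end{theorem}

We will scale the input so that $\opt_k=1$.
Section~\ref{sec:levels} sets up the counting inequality.
Section~\ref{sec:small} uses it to show that at most $3^\rho k$ clusters are left once all merges of cost at most $1$ are done.
Section~\ref{sec:large} uses it for the later merges, and Section~\ref{sec:proof} puts the two together.

\subsection{Levels and survivors}\label{sec:levels}
Only the following three properties of the algorithm matter.

\begin{definition}
A \emph{greedy hierarchy} of height $T$ on a finite set $X\subset\R^d$ is a family of partitions $\cH_t$ of $X$, one for each \emph{level} $t\in(0,T]$, such that
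\begin{enumerate}
\item[\textup{(H1)}] for $s\leq t$, every cluster of $\cH_t$ is a union of clusters of $\cH_s$;
\item[\textup{(H2)}] $\diam(A)\leq t$ for all $A\in\cH_t$;
\item[\textup{(H3)}] $\diam(A\cup B)>t$ for all distinct $A,B\in\cH_t$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:run}
Let $\cH_t$ be the clustering that complete linkage holds just before it first creates a cluster of diameter more than $t$, or $\C_1$ if this never happens.
For any $T>0$, these partitions form a greedy hierarchy of height $T$.
\end{observation}

Indeed, (H1) and (H2) are immediate, and (H3) holds because the next merge is a cheapest one.

Given a greedy hierarchy, let $N(t):=|\cH_t|$.
For $s\leq t$, call the clusters in $\cH_s\cap\cH_t$ the \emph{survivors} from $s$ to $t$, and let $S(s,t)$ be their number.
By (H1), every other cluster of $\cH_t$ contains at least two clusters of $\cH_s$.
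Hence $N(s)\geq S(s,t)+2\bigl(N(t)-S(s,t)\bigr)$, that is,
\begin{equation}\label{eq:count}
2N(t)\leq N(s)+S(s,t).
\end{equation}
Each of the next two sections bounds the number of survivors and inserts the bound into~\eqref{eq:count}.

\subsection{Analysis of the merge steps up to level $1$}\label{sec:small}
In this section, $X$ is a union of $k$ sets of diameter at most $1$, and we consider a greedy hierarchy on $X$ of height at least $1$.

\begin{proposition}\label{prop:small}
$N(1)\leq3^\rho k$.
\end{proposition}

The reason is that two survivors cannot look the same after their points have been rounded to a fine net.

\begin{lemma}\label{lem:net}
For $0<t\leq1$ and $s=\left(1-\frac1{3d}\right)t$, we have $S(s,t)\leq\rho\,2^\rho k/t^d$.
\end{lemma}
\begin{proof}
Put $\delta:=t/(6d)$, so that $s+2\delta=t$.
Let $M$ be a maximal $\delta$-separated subset of $X$.
By maximality, we can assign to each $x\in X$ a point $\pi(x)\in M$ with $\|x-\pi(x)\|\leq\delta$.
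By Lemma~\ref{lem:volume}, a ball of radius $t$ contains at most $\rho$ points of $M$.
Since $X$ is covered by $k$ balls of radius $1$, the same lemma gives
\[|M|\leq k\,(1+12d/t)^d\leq\rho k/t^d.\]

Survivors have diameter at most $s$ by (H2).
Suppose two survivors satisfy $\pi(A)=\pi(B)$.
Then each point of $B$ is within $2\delta$ of some point of $A$, and so within $s+2\delta=t$ of every point of $A$.
Thus $\diam(A\cup B)\leq t$, and $A=B$ by (H3).

It remains to count the possible sets $\pi(A)$.
Such a set has diameter at most $s+2\delta=t$, so it is a subset of $M\cap\ball_t(p)$ for some $p\in M$.
There are at most $|M|\cdot2^\rho$ such subsets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $a:=\sup_{0<t\leq1}t^dN(t)$, which is finite because $N(t)\leq|X|$.
For $t$ and $s$ as in Lemma~\ref{lem:net}, Bernoulli's inequality gives $s^d\geq\frac23t^d$.
Multiplying~\eqref{eq:count} by $t^d$, we obtain
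\[2t^dN(t)\leq\tfrac32s^dN(s)+t^dS(s,t)\leq\tfrac32a+\rho\,2^\rho k.\]
Taking the supremum over $t$ yields $2a\leq\frac32a+\rho\,2^\rho k$.
Hence $N(1)\leq a\leq2\rho\,2^\rho k\leq3^\rho k$, where the last step uses $2\rho\leq(3/2)^\rho$ for $\rho\geq13$.
\end{proof}

\subsection{Analysis of the remaining merge steps}\label{sec:large}
Two distinct clusters of $\cH_t$ are \emph{neighbors} if a point of one is within distance $t$ of a point of the other.

\begin{lemma}\label{lem:quarter}
In a greedy hierarchy of height at least $5t$, suppose that every cluster of $\cH_t$ has a neighbor.
Then $N(5t)\leq\frac34N(t)$.
\end{lemma}
\begin{proof}
For each survivor $A$ from $t$ to $5t$, choose a neighbor $A^*\in\cH_t$.
The pairs $\{A,A^*\}$ are pairwise disjoint.
Otherwise two distinct survivors $A,B$ would be neighbors or have a common neighbor.
Any two points of $A\cup B$ would then be linked through at most three clusters of diameter at most $t$ and two gaps of length at most $t$.
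This gives $\diam(A\cup B)\leq5t$, contrary to (H3) at level $5t$.
Therefore $S(t,5t)\leq\frac12N(t)$, and~\eqref{eq:count} gives $2N(5t)\leq\frac32N(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $T:=5^{4\rho}$.
We prove the following claim by induction on $k\geq0$.
\begin{quote}
\emph{If $X=O_1\cup\dots\cup O_k$ for finite, possibly empty sets $O_i$ of diameter at most $1$, then every greedy hierarchy of height $T$ on $X$ has $N(T)\leq k$.}
\end{quote}
For $k=0$ the set $X$ is empty and $N(T)=0$.
Let $k\geq1$.

Suppose first that, at some level $t\in[1,T]$, a cluster $A\in\cH_t$ has no neighbor.
Pick a set $O_i$ that meets $A$.
All points of $O_i$ are within distance $1\leq t$ of a point of $A$, so $O_i\subseteq A$.
Let $D$ be the cluster of $\cH_T$ that contains $A$.
By (H1), each cluster at each level is contained in $D$ or disjoint from it.
Discarding those contained in $D$ preserves (H1)--(H3) and leaves a greedy hierarchy on $X\setminus D$ with $N(T)-1$ clusters at level $T$.
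As $X\setminus D$ is the union of the $k-1$ sets $O_j\setminus D$ with $j\neq i$, induction gives $N(T)-1\leq k-1$.

Otherwise Lemma~\ref{lem:quarter} applies to each of $t=1,5,\ldots,5^{4\rho-1}$.
Together with Proposition~\ref{prop:small}, it gives
\[N(T)\leq\left(\tfrac34\right)^{4\rho}3^\rho k=\left(\tfrac{243}{256}\right)^\rho k\leq k.\]
This proves the claim.

Now consider a run of complete linkage.
If $\opt_k=0$, then $|X|=k$ and $\cost(\C_k)=0$.
Otherwise scale the input so that $\opt_k=1$, and apply the claim to an optimal $k$-clustering and the hierarchy of Observation~\ref{obs:run}.
Since $N(T)\leq k$, the algorithm reaches $\C_k$ without creating a cluster of diameter more than $T$.
\qed

\subsection{Other metrics and objectives}
The proof of the main theorem is complete, and we add two by-products.
A metric space has \emph{doubling dimension} at most $d$ if each ball can be covered by $2^d$ balls of half its radius.

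\begin{corollary}
In a metric space of doubling dimension at most $d$, where $d\geq1$ is an integer, Theorem~\ref{thm:main} holds with $\rho=(24d)^d$.
\end{corollary}
\begin{proof}
Beyond the metric axioms we used only Lemma~\ref{lem:volume}, and only for $r\geq\delta$.
Halving the radius $\lceil\log_2(2r/\delta)\rceil$ times covers a ball of radius $r$ by at most $(4r/\delta)^d$ balls of radius at most $\delta/2$.
So Lemma~\ref{lem:volume} holds with the bound $(4r/\delta)^d$.
For $\delta=t/(6d)$ this equals $\rho$ when $r=t$ and $\rho/t^d$ when $r=1$, as required in Lemma~\ref{lem:net}.
\end{proof}

We return to $\R^d$ and $\rho=(12d+1)^d$.
The \emph{radius} of a cluster is the least radius of a ball containing it, and the \emph{discrete radius} is defined likewise with the center required to lie in the cluster.
Using these in place of the diameter, both in the cost and in the merge rule, gives the $k$-center and the discrete $k$-center problem and their agglomerative algorithms.

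\begin{corollary}
For the $k$-center and the discrete $k$-center problem, the agglomerative algorithm has approximation factor at most $16(2\rho)^8$.
\end{corollary}
\begin{proof}
Read (H2), (H3) and Observation~\ref{obs:run} with the (discrete) radius.
Scale the optimal cost to $\frac12$, so that the optimal clusters again have diameter at most $1$.

In Lemma~\ref{lem:net}, every survivor $A$ lies in a ball $\ball_s(z_A)$, with $z_A\in A$ in the discrete case.
Distinct survivors have $\|z_A-z_B\|>2\delta$, since otherwise $A\cup B\subseteq\ball_t(z_A)$, contrary to (H3).
The centers lie in $k$ balls of radius $2$, so Lemma~\ref{lem:volume} gives $S(s,t)\leq\rho k/t^d$.
The proof of Proposition~\ref{prop:small} now yields $N(1)\leq2\rho k$.

Clusters at level $t$ have diameter at most $2t$, and the (discrete) radius is at most the diameter.
So Lemma~\ref{lem:quarter} holds with $8t$ in place of $5t$.
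The induction of Section~\ref{sec:proof} therefore works for $T=8^{\lceil\log_{4/3}(2\rho)\rceil}\leq8(2\rho)^8$, and the approximation factor is at most $2T$.
\end{proof}

For these two objectives, the longer analyses in~\cite{ABKS,GR} give a better dependence on $d$, namely singly exponential and linear, respectively.

\section{Open problems}
Two questions about the dependence on the dimension remain.
\begin{itemize}
\item Ackermann et al.~\cite{ABKS} asked whether the doubly exponential constant can be reduced.
In our proof it stems entirely from the $2^\rho$ subsets counted in Lemma~\ref{lem:net}.
Any bound $N(1)\leq Kk$ with $K\geq1$ in Proposition~\ref{prop:small} would give the factor $5^{\lceil\log_{4/3}K\rceil}\leq5K^6$.
Can $K$ be taken singly exponential in $d$?
\item Is a doubly exponential factor necessary at least in the larger class of metrics of doubling dimension $d$?
\end{itemize}

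\end{document}
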